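\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathbb R^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\DD}{\mathbf D^2}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\tV}{\widetilde V}
\newcommand{\tM}{\widetilde M}
\newcommand{\bV}{\overline V}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Gyrokinetic limit without defect]{The gyrokinetic limit for the Vlasov-Poisson system with point charges has no defect}
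\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a 2D plasma repelled by finitely many point charges in a strong magnetic field. We prove that the total charge converges, up to extraction, to a weak solution of the Euler equation without defect measure. The mass is arbitrary, and the usual assumption $\eps^2\|f_\eps^0\|_{L^\infty}\to0$ is replaced by $\|f_\eps^0\|_{L^\infty}\le\exp(\eps^{-\kappa})$, where $\kappa>0$ is an absolute constant. This range is new even without charges.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The gyrokinetic limit with point charges}

Fix $N\ge0$ and $\gamma_1,\dots,\gamma_N>0$. Let $K(x)=x/|x|^2$, with $K(0)=0$. This paper deals with the limit $\eps\to0$ in the system
\begin{equation}\label{VP}
\begin{cases}
\displaystyle \partial_tf_\eps+\frac v\eps\cdot\nabla_xf_\eps+\Big(\frac{v^\perp}{\eps^2}+\frac{K*\omega_\eps}{\eps}\Big)\cdot\nabla_vf_\eps=0,\qquad (x,v)\in\RR\times\RR,\\[2mm]
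\displaystyle \omega_\eps=\rho_\eps+\sum_{i=1}^N\gamma_i\delta_{\xi_{i,\eps}},\qquad \rho_\eps=\int_{\RR}f_\eps\,dv,\\[2mm]
\displaystyle \dot\xi_{i,\eps}=\frac{\eta_{i,\eps}}\eps,\qquad
\dot\eta_{i,\eps}=\gamma_i\Big(\frac{\eta_{i,\eps}^\perp}{\eps^2}+\frac{(K*\omega_\eps)(\xi_{i,\eps})}{\eps}\Big),
\end{cases}
\end{equation}
where $(v_1,v_2)^\perp=(-v_2,v_1)$. It models a plasma of density $f_\eps$ and $N$ point charges in a large magnetic field orthogonal to the plane. The initial data satisfy
\begin{equation}\label{H0}
\begin{gathered}
0\le f_\eps^0\in L^\infty\text{ has compact support},\\
\text{the points }\xi^0_{i,\eps}\text{ are distinct and lie outside }\operatorname{supp}\rho_\eps^0.
\end{gathered}
\end{equation}
We work with the global solutions of Caprino and Marchioro \cite{CM}, in the magnetized setting of \cite{Miot19,Wu}. On bounded time intervals, $f_\eps$ is compactly supported, the charges stay at positive distance from each other and from the plasma, and $f_\eps$ is transported by a measure-preserving flow with $C^1$ trajectories.

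Formally, $\omega_\eps$ tends to a solution of the Euler equation
\begin{equation}\label{euler}
\partial_t\omega+\nabla\cdot\big((K*\omega)^\perp\omega\big)=0.
\end{equation}
For $\omega=\rho+\sum\gamma_i\delta_{\xi_i}$, this is the vortex-wave system of Marchioro and Pulvirenti \cite{MP}.

For $N=0$, Golse and Saint-Raymond \cite{GSR} obtained \eqref{euler} on the torus up to a defect measure, which records the kinetic energy carried by large velocities. Saint-Raymond \cite{SR} removed the defect when $\eps\|f^0_\eps\|_{L^\infty}\to0$. Miot \cite{Miot16} did so in the plane when $\eps^2\|f^0_\eps\|_{L^\infty}\ln(2+\|f^0_\eps\|_{L^\infty})\to0$. Well-prepared data in a different scaling were treated by Brenier \cite{Br00}.

For $N=1$, Miot \cite[Theorem 1.4]{Miot19} proved convergence to \eqref{euler} with a defect measure, assuming
\begin{equation}\label{old}
\eps^2\|f_\eps^0\|_{L^\infty}\to0\qquad\text{and}\qquad\sup_\eps\|f_\eps^0\|_{L^1}<1.
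\end{equation}
Wu \cite{Wu} allowed several unit charges and dropped the second condition. His limit equation still contains a defect measure, and he raises the question of removing it \cite[Remark 1.3]{Wu}. We answer this question, and we allow $\|f^0_\eps\|_{L^\infty}$ to grow much faster than any power of $1/\eps$.

\subsection{Some notations}

\textbullet\ Convergence in $C_w(\R_+,\mathcal M_+(\RR))$ means convergence of the integrals of each function of $C_0(\RR)$, locally uniformly in time.

\textbullet\ We identify $\RR$ with $\mathbb C$ and set $\partial=\frac12(\partial_1-i\partial_2)$, $\bar\partial=\frac12(\partial_1+i\partial_2)$. For a matrix $A$ we write $A[\zeta,\zeta']=\zeta\cdot A\zeta'$ and $A[\zeta]=A[\zeta,\zeta]$. The symbols $\nabla$ and $D$ refer to the space variable unless otherwise indicated.

\textbullet\ We set $k(z)=(1+|z|^2)^{-3/2}$. It is integrable on $\RR$, and $|D^jk|+|z\cdot\nabla k|\le C_jk$.

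\textbullet\ The constants $C,c>0$ are independent of $\eps$, and $\eps$ is always assumed small enough.

\subsection{Statements of the results}

The nonlinear term of \eqref{euler} is understood in the symmetrized sense.

\begin{definition}[\cite{Delort,Schochet,Poupaud}]
For $\omega\in\mathcal M_+(\RR)$ and $\Phi$ with bounded Hessian, set
$$\cH_\Phi[\omega]=\frac12\iint_{x\ne y}K(x-y)^\perp\cdot\big(\nabla\Phi(x)-\nabla\Phi(y)\big)\,d\omega(x)\,d\omega(y).$$
\end{definition}

The conserved energy of \eqref{VP} is
$$\mathcal E_\eps=\frac12\iint|v|^2f_\eps\,dx\,dv+\frac12\sum_i|\eta_{i,\eps}|^2-\frac12\iint_{x\neq y}\ln|x-y|\,d\omega_\eps(x)\,d\omega_\eps(y).$$
As in \cite{Miot19,Wu}, we assume
\begin{equation}\label{H1}
\sup_{0<\eps<1}\int_{\RR}(1+|x|^2)\,d\omega_\eps^0<+\infty,\qquad \sup_{0<\eps<1}\mathcal E_\eps<+\infty.
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $\kappa>0$ with the following property. Assume \eqref{H0}, \eqref{H1} and, for small $\eps$,
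\begin{equation}\label{H2}
\|f_\eps^0\|_{L^\infty}\le\exp(\eps^{-\kappa}).
\end{equation}
Then every sequence $\eps_n\to0$ has a subsequence along which:

\textbullet\ $\rho_{\eps_n}\to\rho$ in $C_w(\R_+,\mathcal M_+(\RR))$, with $\rho\in L^\infty(\R_+,H^{-1}(\RR))$;

\textbullet\ $\xi_{i,\eps_n}\to\xi_i$ in $C^\alpha([0,T])$ for all $\alpha<1/2$ and $T>0$, with $\xi_i\in C^{1/2}(\R_+)$ and $\inf_t|\xi_i-\xi_j|>0$ for $i\ne j$;

\textbullet\ the measure $\omega=\rho+\sum_i\gamma_i\delta_{\xi_i}$ solves the Euler equation: for all $\Phi\in C_c^\infty(\R_+\times\RR)$ and $T\ge0$,
\begin{equation}\tag{E}\label{E}
\int\Phi(T)\,d\omega(T)-\int\Phi(0)\,d\omega(0)=\int_0^T\Big(\int\partial_t\Phi\,d\omega(t)+\cH_{\Phi(t)}[\omega(t)]\Big)dt.
\end{equation}
\end{theorem}

In particular, the defect measure $\nu$ of \cite[Theorem 1.4]{Miot19} satisfies $\int D\nabla^\perp\Phi:d\nu=0$ for every $\Phi$, and the defect term of \cite{Wu} vanishes as well.

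\begin{remark}
Consider data $\rho^0(x)\delta^{-2}F\big((v-u(x))/\delta\big)$. Condition \eqref{old} forces the thermal speed $\delta$ to be much larger than the drift speed $\eps$. Condition \eqref{H2} allows $\delta=\eps^A$ for every $A$. It is used only in Lemma \ref{tiny}. We do not know whether it can be dropped altogether, and we have not optimized $\kappa$.
\end{remark}

\begin{remark}
The topology $C^{1/2}$ stated in \cite{Miot19} should be read as the regularity of the limit. Indeed, a free charge $\xi_\eps(t)=\eps e^{i\gamma t/\eps^2}$ does not converge in that norm.
\end{remark}

The decoupling results \cite[Theorem 1.6]{Miot19} and \cite{Wu} assume that the defect vanishes and that the $\xi_i$ are $C^1$. Neither assumption is needed.

\begin{theorem}\label{VW}
If the limit in Theorem \ref{main} satisfies $\rho\in L^\infty_{\rm loc}(\R_+,L^p(\RR))$ for some $p>2$, then the $\xi_i$ are locally Lipschitz and
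$$\partial_t\rho+\nabla\cdot\big((K*\omega)^\perp\rho\big)=0,\qquad \dot\xi_i=(K*\omega)^\perp(\xi_i).$$
\end{theorem}

The defect comes from the traceless part of the kinetic stress. Where the local mass is small, or the velocity is large, we average this stress over the gyration. The error involves the relative motion of close pairs of particles. Its radial part is almost a time derivative. Its angular part counts how much pairs wind around each other, and we bound it by a determinant. The rest of the stress is carried by points of large local mass, near which $\omega_\eps$ resembles a Dirac mass at most scales. There we cancel it by differentiating a traceless analogue of the Fisher information.

We borrow several tools. Guiding centers were used for this problem in \cite{Miot16}. Lemma \ref{mor} is an interaction Morawetz estimate in the spirit of \cite{CKSTT,Moini}. Compensated integrability, its proof by optimal transport, and the positive stress of a repulsive force are due to Serre \cite{Serre18,Serre19}, who also used them to count collisions \cite{Serre21}. They were recently applied to the Vlasov-Poisson system in \cite{Wang} and, on subsets of particles, in \cite{Kat}. The idea that defects on low-dimensional sets cancel goes back to DiPerna and Majda \cite{DM}.

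Section 2 proves Theorem \ref{main}, and Section 3 proves Theorem \ref{VW}.

\section{Proof of Theorem \ref{main}}

We drop the index $\eps$ until Subsection \ref{end}. We take $\kappa\le1/100$, to be fixed in Subsection \ref{cancel}, and set
$$\Lambda=\eps^{-\kappa},\qquad W=\Lambda^9,\qquad \lambda_0=e^{-6\Lambda}.$$

\subsection{Lagrangian trajectories}

We label all particles by $a\in\Omega=\operatorname{supp}f^0\sqcup\{1,\dots,N\}$. The mass and charge measures on $\Omega$ are
$$m=f^0\,dx\,dv+\sum_i\delta_i,\qquad \mu=f^0\,dx\,dv+\sum_i\gamma_i\delta_i.$$
They are comparable. With $q=d\mu/dm$, the position and velocity of particle $a$ satisfy
\begin{equation}\label{ODE}
\dot X_a=\frac{V_a}\eps,\qquad \dot V_a=q_a\Big(\frac{V_a^\perp}{\eps^2}+\frac1\eps\int K(X_a-X_b)\,d\mu(b)\Big),
\end{equation}
and $\omega_t=X(t)_\#\mu$. From now on, $\iint$ with no measure displayed is taken with respect to $d\mu(a)\,d\mu(b)$ on $\{X_a\ne X_b\}$. For fixed $\eps$, the quantity $\iint|X_a-X_b|^{-1}$ is locally bounded in time. This justifies all the symmetrizations below.

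\subsection{Weak formulation and first a priori estimates}

Define
$$\langle\widetilde\omega_t,\Phi\rangle=\int\Phi(X)\,d\mu+\eps\int\nabla\Phi(X)\cdot V^\perp dm,\qquad \cK_t(\Phi)=\int D^2\Phi(X)[V,V^\perp]\,dm.$$
When we differentiate with \eqref{ODE}, the terms of order $1/\eps$ cancel because $q\,dm=d\mu$. Symmetrizing the force term gives
\begin{equation}\label{weak}
\frac d{dt}\langle\widetilde\omega_t,\Phi\rangle=\langle\widetilde\omega_t,\partial_t\Phi\rangle+\cH_\Phi[\omega_t]+\cK_t(\Phi).
\end{equation}
Our main task is to prove that $\int_0^T\cK_t(\Phi)\,dt\to0$.

\begin{proposition}\label{apriori}
For all $t\ge0$,
$$\int\big(1+|X|^2+|V|^2\big)\,dm+\iint\ln_+\frac1{|X_a-X_b|}\le C.$$
\end{proposition}

\begin{proof}
Let $\mathcal I=\int|X|^2d\mu$. Energy conservation and $\ln_+|x-y|\le|x|+|y|$ give
$$\int|V|^2dm+\iint\ln_+\frac1{|X_a-X_b|}\le C+C\mathcal I^{1/2}.$$
For $\Phi=|x|^2$ the right-hand side of \eqref{weak} vanishes. Hence $\mathcal I\le C+C\mathcal I^{3/4}$, and $\mathcal I\le C$.
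\end{proof}

It follows that the charges have bounded velocities and that their mutual distances are at least $c$. Moreover, for $0<\delta<1/4$,
\begin{equation}\label{nonconc}
\iint_{|X_a-X_b|\le\delta}1+\sup_x\rho_t(B(x,\delta))^2\le\frac C{|\ln\delta|}.
\end{equation}
By Taylor's formula on the segments $[X_a,X_b]$, there are positive measures $\Sigma_t$, independent of $\Phi$, such that
\begin{equation}\label{Sigma}
|\cH_\Phi[\omega_t]|+|\cK_t(\Phi)|\le\int|D^2\Phi|\,d\Sigma_t,\qquad\Sigma_t(\RR)\le C.
\end{equation}

\subsection{Compactness}

\begin{proposition}\label{compact}
The first two assertions of Theorem \ref{main} hold.
\end{proposition}

\begin{proof}
For $\Phi\in C_c^\infty(\RR)$, \eqref{weak} and \eqref{Sigma} give
\begin{equation}\label{equi}
\Big|\int\Phi\,d(\omega_t-\omega_s)\Big|\le C|t-s|\,\|D^2\Phi\|_\infty+C\eps\|\nabla\Phi\|_\infty.
\end{equation}
Let $0\le\Phi\le1$ be a cut-off at scale $\delta$, equal to $1$ at $\xi_i(s)$ and supported in $B(\xi_i(s),2\delta)$. Suppose that $\xi_i(t)$ is on the boundary of this ball. If $\delta$ is below a fixed constant, the ball contains no other charge at time $t$, and its plasma mass is at most $\gamma_i/4$ by \eqref{nonconc}. Hence $\frac34\gamma_i\le C|t-s|\delta^{-2}+C\eps/\delta$. So $|t-s|\ge c\delta^2$ whenever $\delta\ge C\eps$.

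Since $\xi_i$ is bounded, this gives $|\xi_i(t)-\xi_i(s)|\le C|t-s|^{1/2}$ for $|t-s|\ge\eps^2$. For $|t-s|\le\eps^2$ the same bound follows from $|\dot\xi_i|\le C/\eps$. Ascoli's argument, \eqref{equi} and the moment bound now give the convergences. Finally, $\|\rho\|_{H^{-1}}\le C$ by Proposition \ref{apriori}, because the kernel of $(1-\Delta)^{-1}$ is at most $C(1+\ln_+|x|^{-1})$.
\end{proof}

\subsection{Light and heavy points}

For $\eps^{1/4}\le\ell\le\eps^{1/8}$, define the local mass and a corrected version of it:
$$M_\ell(t,x)=\int k\Big(\frac{x-X}\ell\Big)d\mu,\qquad \tM_\ell(t,x)=\Big\langle\widetilde\omega_t,k\Big(\frac{x-\cdot}\ell\Big)\Big\rangle+\eps^{1/2}.$$
For $j=0,1,2$ we have
\begin{equation}\label{MM}
\ell^j\big|D^j(\tM_\ell-M_\ell-\eps^{1/2})\big|\le\frac{C\eps}\ell\int k\Big(\frac{x-X}\ell\Big)|V|\,dm\le C\eps^{3/4}.
\end{equation}
In particular $\tM_\ell\ge M_\ell+\frac12\eps^{1/2}$. By \eqref{weak} and \eqref{Sigma}, the function $n_\ell=|\partial_t\tM_\ell|+\ell|\nabla\partial_t\tM_\ell|$ satisfies
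\begin{equation}\label{n}
n_\ell\le C\ell^{-2},\qquad\int n_\ell\,dx\le C.
\end{equation}

Let $\theta_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\theta=\theta_0(W\tM_{\eps^{1/4}})$. We call $(t,x)$ \emph{light} if $\theta(t,x)>0$ and \emph{heavy} if $\theta(t,x)<1$. By \eqref{MM} and \eqref{n},
\begin{align}
(t,x)\text{ light},\ |t'-t|\le\eps^2&\ \Longrightarrow\ \omega_{t'}(B(x,\eps^{1/4}))\le C/W,\label{light}\\
(t,x)\text{ heavy}&\ \Longrightarrow\ M_\ell(t,x)\ge1/(2W)\text{ for all }\ell.\label{heavy}
\end{align}
By \eqref{light}, $\theta$ vanishes near the charges.

\subsection{Some estimates in the cyclotron scaling}

Up to the end of Subsection \ref{loc} we use the variables $\tau=t/\eps^2$ and $y=x/\eps$, and a dot denotes $d/d\tau$. With $Y=X/\eps$,
$$\dot Y_a=V_a,\qquad\dot V_a=q_a(V_a^\perp+F_a),\qquad F_a=\int K(Y_a-Y_b)\,d\mu(b).$$
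In these variables $|\partial_\tau\theta|+|\nabla_y\theta|\le\eps^{1/2}$. The letter $I$ denotes any time interval of length one. For a pair $(a,b)$ we write
$$w=Y_a-Y_b=re,\quad r=|w|,\qquad u=V_a-V_b=\dot r\,e+u_\perp e^\perp,$$
so that $|\dot e|=|u_\perp|/r$. For $s\in[0,1]$ we put $Y_s=Y_b+sw$ and $V_s=V_b+su$.

Let $S$ be the measure on $\RR\times\mathbb S^1$ given by $\int\varphi\,dS=\frac12\iint\int_0^1\varphi(Y_s,e)\,ds$. Its mass is at most $C$. For a function $g(\tau,y,v)$ and a vector field $Z(y)$,
\begin{gather}
\frac d{d\tau}\int g(\tau,Y,V)\,dm=\int(\partial_\tau g+V\cdot\nabla_yg)\,dm+\int(V^\perp+F)\cdot\nabla_vg\,d\mu,\label{g}\\
\int Z(Y)\cdot F\,d\mu=\frac12\iint K(w)\cdot\big(Z(Y_a)-Z(Y_b)\big)=\int DZ(y)[e]\,dS.\label{S}
\end{gather}

A \emph{multiplier} is a smooth convex function $\Psi(\tau,y)$ on $\R^3$ with $|\partial_\tau\Psi|\le1$ and $|\nabla\Psi|\le1$. We denote its $3\times3$ Hessian by $\DD\Psi$, and we set
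\begin{gather*}
G(\tau,y,v)=\partial_\tau\Psi+v\cdot\nabla\Psi,\qquad G_a=G(\tau,Y_a,V_a),\qquad\tV_a=(V_a,G_a)\in\R^3,\\
\mathsf d=K(w)\cdot\big(\nabla\Psi(Y_a)-\nabla\Psi(Y_b)\big)=\int_0^1D^2\Psi(Y_s)[e]\,ds\ge0.
\end{gather*}
For a set of labels $\cB$, let
$$\cD_\cB(\Psi)=\int_\cB\DD\Psi(Y)[(1,V)]\,dm+\frac12\iint_{\cB\times\cB}\mathsf d,\qquad\cD=\cD_\Omega(\Psi).$$

\begin{lemma}\label{mor}
For every multiplier and every $\lambda>0$,
\begin{gather}
\int_I\cD\le C,\qquad\int_I\iint\int_0^1\DD\Psi(Y_s)[(1,V_s)]\,ds\le C,\label{conv}\\
\frac1\lambda\int_I\Big(\iint k\Big(\frac w\lambda\Big)|\tV_a-\tV_b|^2+\int\!\Big(\int k\Big(\frac{y-Y_b}\lambda\Big)dS\Big)dm(b)\Big)\le C.\label{morawetz}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{g} and \eqref{S}, $\frac d{d\tau}\int G\,dm=\cD+\int\nabla\Psi\cdot V^\perp d\mu$. Since $|G|\le1+|V|$, the first bound follows.

For the second, differentiate the integral of $G(\tau,Y_s,V_s)$ against $dm(a)\,dm(b)$. For fixed $b$, the force term $s\int\nabla\Psi(Y_s)\cdot F_a\,d\mu(a)$ is nonnegative by \eqref{S} and convexity. The same holds with $a$ and $b$ exchanged, and the magnetic terms are bounded.

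For \eqref{morawetz}, let $\widetilde Y_a=(Y_a,\Psi(\tau,Y_a))$, whose derivative is $\tV_a$. Let $\mathfrak a(\zeta)=(\lambda^2+|\zeta|^2)^{1/2}$ on $\R^3$. At $\zeta=\widetilde Y_a-\widetilde Y_b$ we have $|\zeta|\le\sqrt2\,r$, so $D^2\mathfrak a\ge c\lambda^{-1}k(w/\lambda)\,\mathrm{Id}$. The bounded quantity $\iint\nabla\mathfrak a\cdot(\tV_a-\tV_b)\,dm\,dm$ has derivative
$$\iint D^2\mathfrak a[\tV_a-\tV_b]\,dm\,dm+2\int\Big(\int\nabla\mathfrak a\cdot\dot{\tV}_a\,dm(a)\Big)dm(b),$$
where the pairs $a=b$ are included. Put $\varphi_b(y)=\mathfrak a\big(y-Y_b,\Psi(\tau,y)-\Psi(\tau,Y_b)\big)$. Then
\begin{gather*}
\nabla\mathfrak a\cdot\dot{\tV}_a=\nabla\varphi_b(Y_a)\cdot\dot V_a+\partial_3\mathfrak a\ \DD\Psi(Y_a)[(1,V_a)],\\
D^2\varphi_b(y)[e]\ge\frac c\lambda k\Big(\frac{y-Y_b}\lambda\Big)-D^2\Psi(y)[e].
\end{gather*}
By \eqref{S}, the inner integral is at least $\frac c\lambda\int k(\frac{y-Y_b}\lambda)\,dS-\cD-C$. Integrating over $I$ gives \eqref{morawetz}.
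\end{proof}

We write $\iint^*$ for the integral over the pairs with $\lambda_0\le r\le W$. This range contains at most $C\Lambda$ dyadic scales.

\begin{lemma}\label{tiny}
We have
$$\int_I\iint_{r\le2\lambda_0}\frac{|u|}r\le Ce^{-\Lambda},\qquad\int_I\iint^*\frac{|u|^2}r\le C\Lambda,\qquad\iint_{r\ge W}\frac{|u|}r\le\frac CW.$$
\end{lemma}

\begin{proof}
The second bound follows from \eqref{morawetz}, and the third from Proposition \ref{apriori}. For the first, consider the pairs with $\lambda/2<r\le\lambda\le2\lambda_0$. Those with $|u|\ge\lambda^{-1/6}$ contribute at most $C\lambda^{1/6}$, by \eqref{morawetz}. In each of the others, one particle belongs to the plasma, whose density in the variables $(y,v)$ is at most $e^\Lambda$ by \eqref{H2}. These pairs have measure at most $Ce^\Lambda\lambda^{2-1/3}$ and contribute at most $Ce^\Lambda\lambda^{1/2}$. We sum over dyadic $\lambda\le2\lambda_0$.
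\end{proof}

\subsection{The radial motion of pairs}

We want to integrate $\dot r/r$ by parts in time against weights that depend on the velocity. We have no uniform bound on $\dot V_b$, so we replace the velocity by its average at the scale of the pair:
$$\bV_{ab}=\frac1{\varrho_r(b)}\int k\Big(\frac{Y_c-Y_b}r\Big)\tV_c\,dm(c),\qquad\varrho_r(b)=\int k\Big(\frac{Y_c-Y_b}r\Big)dm(c).$$

\begin{lemma}\label{proxy}
For every multiplier,
$$\int_I\iint^*\Big(\frac{|\tV_b-\bV_{ab}|^2}r+\big|\dot{\bV}_{ab}\big|\Big)\le C\Lambda.$$
\end{lemma}

\begin{proof}
Write $k_c=k((Y_c-Y_b)/r)$ and $T_r(b)=\varrho_r(b)^{-1}\int k_c|\tV_c-\tV_b|^2dm(c)$. Both $|\tV_b-\bV_{ab}|^2$ and the variance $\varrho_r^{-1}\int k_c|\tV_c-\bV_{ab}|^2dm(c)$ are at most $T_r(b)$. We have
$$\varrho_r(b)\,\dot{\bV}_{ab}=\int\dot k_c\,(\tV_c-\bV_{ab})\,dm(c)+\int k_c\,\dot{\tV}_c\,dm(c),$$
and $|\dot k_c|\le Cr^{-1}k_c(|V_c-V_b|+|u|)$. In the last integral we use $\dot G_c=\DD\Psi[(1,V_c)]+\nabla\Psi\cdot\dot V_c$ and apply \eqref{S} to the force terms. This gives
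$$\big|\dot{\bV}_{ab}\big|\le\frac Cr\big(T_r(b)+|u|^2\big)+\frac C{\varrho_r(b)}\Big(1+\cD+\frac1r\int k\Big(\frac{y-Y_b}r\Big)dS\Big).$$
For $\lambda/2<r\le\lambda$, the kernels $k(\cdot/r)$ and $k(\cdot/\lambda)$ are comparable. Also $\mu\{a:r\le\lambda\}\le C\varrho_\lambda(b)$, so integration in $a$ removes the denominators $\varrho_r(b)$. By Lemma \ref{mor}, each dyadic scale contributes at most $C$.
\end{proof}

\begin{proposition}\label{radial}
Fix a multiplier and an interval $J$ with $|J|\ge1$. Let $\varphi(z,\tilde v)$ be a $C^1$ function with $|\varphi|\le A_0$ and $|\nabla_{\tilde v}\varphi|\le A_1$. Let $z=z_{ab}(\tau)$ be $C^1$ in time as long as $r>0$. Then
\begin{align*}
\Big|\int_J\iint\frac{\dot r}r\varphi(z,\tV_b)\Big|\le{}&C\Lambda A_0+C|J|\Big(\frac{A_0}W+\Lambda^2A_1\Big)\\
&+C\Lambda\int_J\iint^*\big|\partial_z\varphi(z,\bV_{ab})\,\dot z\big|.
\end{align*}
\end{proposition}

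\begin{proof}
Let $U(r)$ be continuous, equal to $\ln(W/r)$ on $[2\lambda_0,W]$, affine on $[\lambda_0,2\lambda_0]$, and zero elsewhere. Then $|U|+r|U'|\le C\Lambda$, and
\begin{align*}
\frac{\dot r}r\varphi(z,\tV_b)+\frac d{d\tau}\big(U\varphi(z,\bV_{ab})\big)={}&\Big(U'+\frac1r\Big)\dot r\,\varphi(z,\tV_b)\\
&+U'\dot r\,\big(\varphi(z,\bV_{ab})-\varphi(z,\tV_b)\big)\\
&+U\,\nabla_{\tilde v}\varphi\cdot\dot{\bV}_{ab}+U\,\partial_z\varphi\,\dot z.
\end{align*}
The first term on the right is supported in $\{r\le2\lambda_0\}\cup\{r\ge W\}$. By Lemma \ref{tiny} it contributes at most $C|J|A_0/W$. By Lemmas \ref{tiny} and \ref{proxy}, the next two contribute at most $C|J|\Lambda^2A_1$. The boundary terms are at most $C\Lambda A_0$.
\end{proof}

\subsection{The winding of pairs}

The first half of the next proof is Serre's argument \cite{Serre18,Serre19}. The second half bounds the determinant from below by the winding.

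\begin{lemma}\label{CI}
Let $\cB=\cB(\tau)$ depend measurably on $\tau$, and let $\alpha,\beta>0$. Assume that
$$\int_I\cD_\cB(\Psi)\le\alpha\|\partial_\tau\Psi\|_\infty+\beta\|\nabla\Psi\|_\infty$$
for all smooth convex $\Psi$ with bounded gradient. Then for all $\lambda>0$,
$$\frac1\lambda\int_I\iint_{\cB\times\cB}\one_{r\le\lambda}|u_\perp|\le C\alpha^{1/2}\beta.$$
\end{lemma}

\begin{proof}
On $I\times\RR$, define a bounded, compactly supported field of nonnegative symmetric matrices by
$$\lambda^2\mathbf A(\tau,y)=\int_\cB\one_{|Y-y|\le\lambda}(1,V)^{\otimes2}dm+\frac12\iint_{\cB\times\cB}\int_0^1\one_{|Y_s-y|\le\lambda}(0,e)^{\otimes2}ds.$$
Applying the hypothesis to the average of $\Psi$ over discs of radius $\lambda$, we get
\begin{equation}\label{dual}
\int\mathbf A:\DD\Psi\,d\tau\,dy\le C\big(\alpha\|\partial_\tau\Psi\|_\infty+\beta\|\nabla\Psi\|_\infty\big).
\end{equation}
Let $H=\int\sqrt{\det\mathbf A}\,d\tau\,dy$, and suppose $H>0$. Let $\mathcal Z=[-\frac1\alpha,\frac1\alpha]\times\overline B(0,\frac1\beta)$. By the theorems of Brenier \cite{Br91} and McCann \cite{McCann}, there is a convex function $\Psi$ on $\R^3$, with gradient in $\mathcal Z$, that transports $H^{-1}\sqrt{\det\mathbf A}$ to the uniform probability on $\mathcal Z$. Its Alexandrov Hessian satisfies $\det\DD\Psi=|\mathcal Z|H^{-1}\sqrt{\det\mathbf A}$ almost everywhere on $\{\det\mathbf A>0\}$. On this set,
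$$\mathbf A:\DD\Psi\ge3(\det\mathbf A\,\det\DD\Psi)^{1/3}=3(|\mathcal Z|/H)^{1/3}\sqrt{\det\mathbf A}.$$
We apply \eqref{dual} to mollifications of $\Psi$ and use Fatou's lemma. This yields $H^{2/3}|\mathcal Z|^{1/3}\le C$, that is, $H\le C\alpha^{1/2}\beta$.

Now let $\cB_y=\{a\in\cB:|Y_a-y|\le\lambda\}$, and suppose $m_y=m(\cB_y)>0$. The Schur complement of the first entry in $\int_{\cB_y}(1,V)^{\otimes2}dm$ is $\frac1{2m_y}\iint_{\cB_y\times\cB_y}u\otimes u\,dm\,dm$. Since discs are convex,
$$\det\mathbf A\ge c\lambda^{-6}m_y\det\Big(\iint_{\cB_y\times\cB_y}\Big(\frac{u\otimes u}{m_y}+e\otimes e\Big)\Big).$$
On nonnegative $2\times2$ matrices, $\sqrt{\det}$ is concave and homogeneous of degree one. Its value on the last integrand is $|u_\perp|m_y^{-1/2}$. Therefore
$$\sqrt{\det\mathbf A}\ge c\lambda^{-3}\iint_{\cB_y\times\cB_y}|u_\perp|.$$
We integrate in $y$. A pair of $\cB$ with $r\le\lambda$ is counted on a set of area at least $c\lambda^2$, and the lemma follows.
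\end{proof}

By \eqref{conv}, Lemma \ref{CI} applies to $\cB=\Omega$ with $\alpha=\beta=C$. Summing over dyadic scales and using Lemma \ref{tiny}, we obtain
\begin{equation}\label{wind}
\int_I\iint\mathsf e\le C\Lambda,\qquad\text{where }\ \mathsf e=\frac{|u_\perp|+\min(|u|,|u|^2)}r.
\end{equation}
The winding is much smaller for particles that are fast or located at a light point. Let
$$\mathcal R(\tau)=\{b:\ |V_b|\ge W\ \text{ or }\ \theta(\tau,Y_b)>0\}.$$

\begin{proposition}\label{small}
We have $\displaystyle\int_I\iint\one_{\mathcal R}(b)\frac{|u_\perp|}r\le C\Lambda W^{-1/4}$.
\end{proposition}

\begin{proof}
The pairs with $r\le\lambda_0$ or $r\ge W$ are covered by Lemma \ref{tiny}. Those with $1\le r\le W$ and $b\in\mathcal R$ have measure at most $C/W$, by \eqref{light} and the energy bound. By Cauchy-Schwarz they contribute at most $CW^{-1/2}$. It remains to treat $\lambda_0\le r\le1$.

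\emph{Step 1: light points.} Tile the plane by unit squares $Q$. Let $Q'$ and $Q''$ be the concentric squares of sides $3$ and $5$. Keep only the squares containing a light point at some time of $I$. By \eqref{light}, $m\{Y\in Q''\}\le C/W$ throughout $I$.

Let $\zeta\ge0$ be a cut-off equal to $1$ on $Q'$ and supported in $Q''$. Applying \eqref{g} and \eqref{S} to $g=\zeta G$ gives
\begin{align*}
\cD_{\{Y\in Q'\}}(\Psi)\le{}&\frac d{d\tau}\int\zeta G\,dm-\int(V\cdot\nabla\zeta)G\,dm\\
&-\int\zeta\,\nabla\Psi\cdot V^\perp d\mu-\int(e\cdot\nabla\zeta)(e\cdot\nabla\Psi)\,dS.
\end{align*}
So Lemma \ref{CI} applies with
\begin{gather*}
\alpha_Q=C\sup_I\int_{Y\in Q''}(1+|V|)\,dm\le CW^{-1/2},\\
\beta_Q=C\sum_{\tau\in\partial I}\int_{Y\in Q''}|V|\,dm+C\int_I\Big(\int_{Y\in Q''}(1+|V|^2)\,dm+S(Q''\times\mathbb S^1)\Big).
\end{gather*}
Since $\sum_Q\beta_Q\le C$, summing over squares and dyadic scales gives the bound $C\Lambda W^{-1/4}$.

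\emph{Step 2: fast particles.} Let $\chi(v)\in[0,1]$ be radial, equal to $0$ for $|v|\le W/4$ and to $1$ for $|v|\ge W/2$, with $|D^j\chi|\le C_jW^{-j}$. We claim that for $\cB=\{|V|\ge W/2\}$ and every multiplier,
\begin{equation}\label{fast}
\int_I\cD_\cB(\Psi)\le C\Lambda^2/W.
\end{equation}
Given \eqref{fast}, Lemma \ref{CI} bounds the contribution of $\cB\times\cB$ by $C\Lambda^4W^{-3/2}$. If $|V_b|\ge W$ and $a\notin\cB$, then $|u|\le2|u|^2/W$, so these pairs contribute at most $C\Lambda/W$ by Lemma \ref{tiny}. Both bounds are at most $C\Lambda W^{-1/4}$.

To prove \eqref{fast}, we apply \eqref{g} to $g=\chi G$. Subscripts $a,b$ denote evaluation at the corresponding particle. Since $\int\chi(1+|V|)\,dm\le C/W$,
\begin{equation}\label{fast2}
\int_I\Big(\int\chi\,\DD\Psi[(1,V)]\,dm+\frac12\iint K(w)\cdot(\Gamma_a-\Gamma_b)\Big)\le\frac CW,
\end{equation}
where $\Gamma=\chi\nabla\Psi+G\nabla\chi$. We split
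\begin{align*}
\Gamma_a-\Gamma_b={}&\chi_a(\nabla\Psi_a-\nabla\Psi_b)+(\chi_a-\chi_b)\nabla\Psi_b\\
&+(G_a-G_b)\nabla\chi_a+G_b(\nabla\chi_a-\nabla\chi_b).
\end{align*}
The scalar product of $K(w)$ with the first term is $\chi_a\mathsf d$. For the others, introduce the slope
$$p=\frac{\Psi_a-\Psi_b}r=\int_0^1e\cdot\nabla\Psi(Y_s)\,ds\in[-1,1].$$
We have $G_a-G_b=\dot rp+r\dot p$ and, by convexity, $0\le p-e\cdot\nabla\Psi_b\le\min(2,r\mathsf d)$. Moreover,
$$|\dot p|\le\frac{|u_\perp|}r+\mathsf d+\int_0^1\DD\Psi(Y_s)[(1,V_s)]\,ds,$$
so $\int_I\iint|\dot p|\le C\Lambda$ by \eqref{conv} and \eqref{wind}. Using Taylor's formula and $|u|\min(2/r,\mathsf d)\le\mathsf d+2\mathsf e$, we find
\begin{align*}
(\chi_a-\chi_b)K(w)\cdot\nabla\Psi_b&=\frac{\dot r}r\,p\,e\cdot\nabla\chi_b+O\Big(\frac{\mathsf d+\mathsf e}W\Big),\\
(G_a-G_b)K(w)\cdot\nabla\chi_a&=\frac{\dot r}r\,p\,e\cdot\nabla\chi_b+O\Big(\frac{|\dot p|+\mathsf e}W\Big),\\
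G_b\,K(w)\cdot(\nabla\chi_a-\nabla\chi_b)&=\frac{\dot r}r\,G_b\,D^2\chi_b[e]+O\Big(\frac{\mathsf e}W\Big).
\end{align*}
In the last line we used $|G_b|\le2W$ if $|V_b|\le W$. If $|V_b|>W$, the left side vanishes unless $|V_a|\le W/2$, and in that case $|u|\ge1$ and $|G_b|\le4|u|$.

The errors integrate to at most $C\Lambda/W$. The main terms add up to $\frac{\dot r}r\varphi((e,p),\tV_b)$, where
$$\varphi\big((e,p),(v,G)\big)=2p\,e\cdot\nabla\chi(v)+\Pi(G)\,D^2\chi(v)[e].$$
Here $\Pi$ is smooth, $\Pi(G)=G$ for $|G|\le W$, $|\Pi|\le2W$ and $|\Pi'|\le1$. The function $\varphi$ and its first derivatives are bounded by $C/W$. By Proposition \ref{radial} and \eqref{wind}, the main terms integrate to at most $C\Lambda^2/W$ in absolute value. So \eqref{fast2} implies \eqref{fast}.
\end{proof}

\subsection{Localization of the defect}\label{loc}

Fix $T>0$. From now on the constants may depend on $T$. Let $\chi_1(v)=\chi(v/4)$, which vanishes for $|v|\le W$ and equals $1$ for $|v|\ge2W$. Define a complex measure $\sigma$ on $[0,T]\times\RR$ by
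$$\int\psi\,d\sigma=\int_0^T\!\!\int\psi(t,X)\,\big(1-\theta(t,X)\big)\big(1-\chi_1(V)\big)\,V^2\,dm\,dt,$$
where $V^2$ is the complex square. It has total variation at most $C$ and is carried by heavy points.

\begin{proposition}\label{reduction}
Let $\Phi(t,x)$ be real, smooth in $x$, with spatial derivatives of class $C^1$ in $t$. Assume that on $[0,T]\times\RR$
\begin{equation}\label{adm}
|D^2\Phi|+\eps^{1/2}|D^3\Phi|+\eps^{3/2}|\partial_tD^2\Phi|\le A.
\end{equation}
Then
$$\Big|\int_0^T\cK_t(\Phi)\,dt+2\Im\int\partial^2\Phi\,d\sigma\Big|\le CA\Lambda^{-1/4}.$$
\end{proposition}

\begin{proof}
We may take $A=1$. Let $J=[0,T/\eps^2]$ and $\phi(\tau,y)=\eps^{-2}\Phi(\eps^2\tau,\eps y)$. Then $|D^2\phi|\le1$ and $|D^3\phi|+|\partial_\tau D^2\phi|\le\eps^{1/2}$. Put $\Theta=1-(1-\theta)(1-\chi_1)$. Since $D^2\Phi[V,V^\perp]=-2\Im(V^2\partial^2\Phi)$, we must show that
\begin{equation}\label{goal}
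\eps^2\Big|\int_J\int\Theta\,D^2\phi[V,V^\perp]\,dm\,d\tau\Big|\le C\Lambda^{-1/4}.
\end{equation}

Consider the corrector
$$\mathcal C=\phi(y+v^\perp)-\phi(y)-v^\perp\cdot\nabla\phi(y),\qquad(v\cdot\nabla_y+v^\perp\cdot\nabla_v)\,\mathcal C=-D^2\phi[v,v^\perp].$$
The function $g=\Theta\,\mathcal C$ vanishes near the phase-space positions of the charges, and $|g|\le|v|^2$. So \eqref{g} gives
\begin{equation}\label{dg}
\frac d{d\tau}\int g\,dm=-\int\Theta\,D^2\phi[V,V^\perp]\,dm+\int F\cdot\nabla_vg\,d\mu+O(\eps^{1/2}W).
\end{equation}
The error comes from $\partial_\tau\mathcal C$ and from the derivatives of $\theta$.

Let $B=D_v^2g$. By Taylor's formula, for $j=0,1,2$,
$$|D_v^j\mathcal C|\le C|v|^{2-j},\qquad|\nabla_{\tau,y}D_v^j\mathcal C|\le C\eps^{1/2}|v|^{2-j}.$$
Also $|\nabla_y\nabla_v\mathcal C|\le C$ and $|D_v^3\mathcal C|\le C\eps^{1/2}$. Hence
\begin{gather*}
|B|\le C,\qquad|\nabla_vB|\le C/W,\qquad|\nabla_{\tau,y}B|\le C\eps^{1/2},\\
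|\nabla_y\nabla_vg|\le C\big(\one_{|v|\ge W}+\eps^{1/2}W\big).
\end{gather*}
Moreover, $B(\tau,Y_b,V_b)=0$ unless $b\in\mathcal R$. We symmetrize the force term in \eqref{dg}, and change first the position, then the velocity:
\begin{align*}
K(w)\cdot(\nabla_vg_a-\nabla_vg_b)={}&\frac{\dot r}rB(\tau,Y_b,V_b)[e]+O\Big(\one_{\mathcal R}(b)\frac{|u_\perp|}r\Big)\\
&+O\Big(\frac{\min(|u|,|u|^2/W)}r+\one_{|V_a|\ge W}+\eps^{1/2}W\Big).
\end{align*}
By Proposition \ref{small} and Lemma \ref{tiny}, the errors contribute at most $C\Lambda W^{-1/4}$ per unit time.

To the main term we apply Proposition \ref{radial} with $\Psi=0$, so that $\tV$ and $\bV$ are planar. We take $z=(\tau,Y_b,e)$ and $\varphi=B[e]$, with $A_0=C$ and $A_1=C/W$. We have
$$\big|\partial_z\varphi(z,\bV_{ab})\dot z\big|\le C\eps^{1/2}(1+|V_b|)+C\Big(\one_{\mathcal R}(b)+\frac{|V_b-\bV_{ab}|}W\Big)\frac{|u_\perp|}r.$$
Proposition \ref{small} and Lemmas \ref{tiny} and \ref{proxy} now give
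$$\Big|\int_J\int F\cdot\nabla_vg\,d\mu\,d\tau\Big|\le C|J|\,\Lambda^2W^{-1/4}=C|J|\,\Lambda^{-1/4}.$$
Integrating \eqref{dg} over $J$ proves \eqref{goal}.
\end{proof}

\subsection{Cancellation at heavy points}\label{cancel}

We return to the variables $(t,x)$, and set
$$h_\ell=\frac{\ell\,\bar\partial\tM_\ell}{\tM_\ell}.$$
By \eqref{MM} and \eqref{n},
\begin{equation}\label{h}
|h_\ell|\le3,\qquad|\nabla h_\ell|\le\frac C\ell,\qquad|\partial_th_\ell|\le\frac{Cn_\ell}{\tM_\ell}\le\frac C\eps.
\end{equation}
For a bounded function $h(z)$, define
$$c(h)=\frac12\int\big(2h\,\partial^2\bar\partial k-h^2\partial^2k\big)\,dz,\qquad c'(h)=\frac12\int\big(2\bar h\,\partial^3k-\bar h^2\partial^2k\big)\,dz.$$
A Dirac mass corresponds to $h^0=\bar\partial k/k=-\frac32z/(1+|z|^2)$. Rotating the variable shows that $c'(h^0)=0$. Integrating by parts and using $\bar\partial k=h^0k$, we find
$$c_0:=c(h^0)=-\int k\,(\partial h^0)^2\,dz=-\frac94\int\frac{k\,dz}{(1+|z|^2)^4}<0.$$
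Let $\mathsf C_\ell(t,x)$ be the real-linear map of $\mathbb C$ given by
$$\mathsf C_\ell\,\zeta=\frac{c(h)\,\zeta+c'(h)\,\bar\zeta}{c_0},\qquad\text{with }h=h_\ell(t,x+\ell\,\cdot).$$
Finally, let $d_\ell=\ell\,\partial_\ell\ln M_\ell\ge0$ be the local dimension of $\omega_t$ at scale $\ell$.

\begin{lemma}\label{dirac}
There is an absolute constant $C_*$ such that, for small $\eps$, at every heavy point and for every $\ell$,
$$\|\mathrm{Id}-\mathsf C_\ell\|\le\tfrac13+C_*d_\ell.$$
\end{lemma}

\begin{proof}
Let $\mathsf p$ be the image of the probability measure $M_\ell(x)^{-1}k(\frac{X-x}\ell)\,\mu$ under $z=(X-x)/\ell$. Then, for $j=0,1$,
$$d_\ell=3\int\frac{|z|^2}{1+|z|^2}\,d\mathsf p,\qquad\frac{\ell^j(D^jM_\ell)(x+\ell y)}{M_\ell(x)}=\int\frac{D^jk(y-z)}{k(z)}\,d\mathsf p(z).$$
For $|y|\le R$, the last integrand is bounded and Lipschitz in $z$, uniformly in $y$. So the last integral differs from $D^jk(y)$ by at most $C_R\sqrt{d_\ell}$. By \eqref{MM} and \eqref{heavy}, replacing $M_\ell$ by $\tM_\ell$ in the numerator costs $O(W\eps^{1/2})=o(1)$. As $|h_\ell|\le3$, it follows that
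$$|h_\ell(x+\ell y)-h^0(y)|\le C_R\sqrt{d_\ell}+o(1)\qquad\text{for }|y|\le R.$$
The region $|y|>R$ contributes at most $C/R$ to $c$ and $c'$. Thus $\|\mathrm{Id}-\mathsf C_\ell\|\le C/R+C_R\sqrt{d_\ell}+o(1)$, where $C$ and $C_R$ do not depend on the data or on $\kappa$. We fix $R$ large and use Young's inequality.
\end{proof}

We now fix $\kappa=\min\big(\frac1{100},\frac1{1000\,C_*}\big)$.

\begin{proposition}\label{cancellation}
For every $\psi_0\in C_c^\infty([0,T]\times\RR,\mathbb C)$, we have $\Im\int\psi_0\,d\sigma\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Fix an integer $L\ge1$, and let $\delta=\eps^{1/(16L)}$. The blocks of scales
$$\mathcal S_j=[\eps^{1/8}\delta^{2j-1},\eps^{1/8}\delta^{2j-2}],\qquad j=1,\dots,L,$$
lie in $[\eps^{1/4},\eps^{1/8}]$ and are separated by a factor $\delta$. Let $\overline{\mathsf C}_j$ and $\bar d_j$ be the averages of $\mathsf C_\ell$ and $d_\ell$ over $\mathcal S_j$ with respect to $d\ell/\ell$. Define
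$$\psi_j=(\mathrm{Id}-\overline{\mathsf C}_j)\,\psi_{j-1}.$$

\emph{Step 1: $\psi_L$ is small at heavy points.} At such a point, \eqref{heavy} gives $\int_{\eps^{1/4}}^{\eps^{1/8}}d_\ell\,d\ell/\ell\le\ln(CW)$. Hence $\frac1L\sum_j\bar d_j\le144\kappa+o(1)$. By Lemma \ref{dirac} and the inequality of arithmetic and geometric means, for small $\eps$,
\begin{equation}\label{contract}
|\psi_L|\le|\psi_0|\Big(\frac13+\frac{C_*}L\sum_j\bar d_j\Big)^L\le2^{-L}|\psi_0|.
\end{equation}

\emph{Step 2: an identity at each scale.} In this step the constants may depend on $L$ and $\psi_0$. Fix $j$ and $\ell\in\mathcal S_j$, and write $\psi=\psi_{j-1}$. We claim that, uniformly in $\ell$,
\begin{equation}\label{claim}
\Im\int\mathsf C_\ell\psi\,d\sigma\to0.
\end{equation}
By \eqref{h}, we have $|\psi|\le C$, $\ell|\nabla\psi|\le C\delta$ and $|\partial_t\psi|\le C/\eps$. Consider the functional
$$\mathcal G(t)=\Re\int\psi\,h_\ell^2\,\tM_\ell\,dx$$
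and its first variation
$$\Phi(t,x)=\Re\int\psi(t,y)\Big(2h_\ell(t,y)\,(\bar\partial k)\Big(\frac{y-x}\ell\Big)-h_\ell(t,y)^2\,k\Big(\frac{y-x}\ell\Big)\Big)dy.$$
Since $\partial_t(h_\ell^2\tM_\ell)=2h_\ell\,\ell\bar\partial\partial_t\tM_\ell-h_\ell^2\partial_t\tM_\ell$, the identity \eqref{weak} gives
\begin{equation}\label{dG}
\frac{d\mathcal G}{dt}=\Re\int\partial_t\psi\,h_\ell^2\tM_\ell\,dx+\cH_{\Phi(t)}[\omega_t]+\cK_t(\Phi(t)).
\end{equation}

We show that $\mathcal G$ and the first two terms on the right tend to zero, uniformly in time. By \eqref{MM},
$$|h_\ell^2\tM_\ell|\le C\ell|\nabla\tM_\ell|\le CM_\ell+R_\ell,\qquad\|M_\ell\|_{L^1}\le C\ell^2,\quad\|R_\ell\|_{L^1}\le C\eps\ell.$$
Thus $|\mathcal G|\le C\ell^2$ and $\int|\partial_t\psi|R_\ell\,dx\le C\ell$. Next, $|\partial_t\psi|$ is bounded by $C$ plus $C$ times a sum of averages of $|\partial_t\mathsf C_{\ell'}|$, with $\ell'\ge\ell/\delta$. For $\ell\le\ell'$ we have $k(\cdot/\ell)*k(\cdot/\ell')\le C\ell^2k(\cdot/\ell')$. So by \eqref{h} and \eqref{n},
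\begin{align*}
\int|\partial_t\mathsf C_{\ell'}|\,M_\ell\,dx&\le\frac C{\ell'^2}\int\frac{n_{\ell'}(y)}{\tM_{\ell'}(y)}\Big(\int k\Big(\frac{y-x}{\ell'}\Big)M_\ell(x)\,dx\Big)dy\\
&\le\frac{C\ell^2}{\ell'^2}\int n_{\ell'}\,dy\le C\delta^2.
\end{align*}
Finally, $|D^i\Phi|\le C\ell^{2-i}$ for $i=1,2,3$. Hence by \eqref{nonconc},
$$|\cH_\Phi[\omega_t]|\le C\iint\min\Big(1,\frac\ell{|X_a-X_b|}\Big)\le\frac C{|\ln\ell|}.$$

Integrating \eqref{dG}, we conclude that $\int_0^T\cK_t(\Phi)\,dt\to0$. Since also $|\partial_tD^2\Phi|\le C/\eps$, the function $\Phi$ satisfies \eqref{adm} with $A\le C$. Proposition \ref{reduction} therefore gives $\Im\int\partial^2\Phi\,d\sigma\to0$. Differentiating the definition of $\Phi$ and setting $y=x+\ell z$, we obtain
$$|\partial^2\Phi-c_0\mathsf C_\ell\psi|\le C\int k(z)\min(1,\delta|z|)\,dz\to0.$$
As $c_0$ is real and nonzero, \eqref{claim} follows.

\emph{Step 3: conclusion.} Averaging \eqref{claim} over $\mathcal S_j$ gives $\Im\int(\psi_{j-1}-\psi_j)\,d\sigma\to0$. We sum over $j$ and use \eqref{contract}:
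$$\limsup_{\eps\to0}\Big|\Im\int\psi_0\,d\sigma\Big|\le C2^{-L}\|\psi_0\|_\infty,$$
where $C$ does not depend on $L$. We let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main} completed}\label{end}

Take the subsequence of Proposition \ref{compact}, and let $\Phi\in C_c^\infty(\R_+\times\RR)$. By Propositions \ref{reduction} and \ref{cancellation}, with $\psi_0=\partial^2\Phi$, we have $\int_0^T\cK_t(\Phi)\,dt\to0$. The linear terms of \eqref{weak} converge, since $\langle\widetilde\omega_\eps-\omega_\eps,\Phi\rangle=O(\eps)$.

For the nonlinear term we use Delort's argument \cite{Delort,Schochet}. Cut the kernel of $\cH_\Phi$ off smoothly at distance $\delta$ from the diagonal. The truncated kernel is bounded and continuous and the measures are tight, so the truncated term converges at each time. The remainder is at most $C/|\ln\delta|$ by \eqref{nonconc}. For the limit $\omega$, the remainder tends to zero with $\delta$ by dominated convergence. Hence $\cH_\Phi[\omega_{\eps_n}(t)]\to\cH_\Phi[\omega(t)]$, boundedly in $t$, and \eqref{E} follows.\qed

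\section{Proof of Theorem \ref{VW}}

We work on a bounded time interval and set $\mathcal U=(K*\omega)^\perp$. Since $p>2$, the function $|K|*\rho$ is bounded. Therefore $\mathcal U(\xi_i)$ is bounded and $\cH_\Phi[\omega]=\int\mathcal U\cdot\nabla\Phi\,d\omega$. By H\"older's inequality, for small $\delta$,
$$\rho(B(x,2\delta))\le C\delta^{2-2/p},\qquad\int_{B(x,2\delta)}|\mathcal U|\,\rho\le C\delta^{1-2/p}.$$

Let $s<t$ be close. Choose $\delta=C(t-s)^{1/2}$ so that $\xi_i$ stays in $B(\xi_i(s),\delta)$ during $[s,t]$. The other charges then stay outside $B(\xi_i(s),2\delta)$. We test \eqref{E} on $[s,t]$ with the components of $x-\xi_i(s)$, multiplied by a cut-off between these two balls. This gives
$$\gamma_i\Big|\xi_i(t)-\xi_i(s)-\int_s^t\mathcal U(t',\xi_i(t'))\,dt'\Big|\le C\delta^{3-2/p}+C(t-s)\,\delta^{1-2/p}.$$
The right-hand side is $o(t-s)$, uniformly in $s$. Summing over finer and finer partitions shows that $\xi_i$ is Lipschitz and that $\dot\xi_i=\mathcal U(\xi_i)$ almost everywhere. By the chain rule, the terms of \eqref{E} carried by the charges then cancel. What remains is the equation for $\rho$.\qed

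\end{document}
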